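\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\I}{\mathcal{I}}

\title{Isotropic matroids and circle graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Brijder and Traldi's characterizations of circle graphs. Bouchet's obstruction theorem, from which they were first deduced, is proved along the way.
\end{abstract}

\section{Introduction}

Let $C$ be an Euler circuit of a connected 4-regular graph $F$, with loops and parallel edges allowed. Listing the vertices along $C$ gives a \emph{double occurrence word}, which we consider up to rotation and reversal. Conversely, every such word determines $F$ and $C$; the edges are the gaps between consecutive letters. Two vertices are adjacent in the \emph{interlacement graph} $\I(C)$ when their occurrences alternate, and the graphs $\I(C)$ are the \emph{circle graphs}.

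The \emph{local complement} $G^v$ of a simple graph $G$ is formed by complementing the subgraph induced on $N(v)$. Graphs related by a sequence of local complementations are \emph{locally equivalent}, and the nonempty induced subgraphs of graphs locally equivalent to $G$ are the \emph{vertex-minors} of $G$. Reversing a $v$-to-$v$ segment of $C$ gives an Euler circuit $C*v$ with $\I(C*v)=\I(C)^v$, so vertex-minors of circle graphs are circle graphs. \emph{Kotzig's theorem} \cite{K} says that any two Euler circuits of $F$ are related by a sequence of these reversals.

Bouchet \cite{Bco} proved that there are three excluded vertex-minors. Two are the wheels $W_5$ and $W_7$, where $W_m$ has $m$ rim vertices. The third, $BW_3$, is a 6-cycle with one more vertex joined to three pairwise nonadjacent vertices of the cycle. His proof is long, and a second proof occupies Lee's thesis \cite{Lee}. Brijder and Traldi \cite{BT2} derived matroidal characterizations from Bouchet's theorem, with the help of results on delta-matroids and multimatroids, tables of regular graphs, and computer searches.

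We recall their terminology. Let $G$ have vertex set $V$ and adjacency matrix $A$. The \emph{isotropic matroid} $M[IAS(G)]$ is represented over $GF(2)$ by $(I\ \ A\ \ I+A)$. The $v$ columns of the three blocks are named $\phi_G(v),\chi_G(v),\psi_G(v)$, and form the \emph{triple} of $v$. A \emph{subtransversal} has at most one element in each triple, and a \emph{transversal} has exactly one. Restrictions to transversals are \emph{transverse matroids}. An \emph{isotropic minor} is obtained by contracting a subtransversal and deleting the rest of the triples it meets. Disregarding the empty one, the isotropic minors of $G$ are exactly the isotropic matroids of its vertex-minors \cite{T}.

Let $T$ be a transversal. Then $M[IAS(G)]-T$ is \emph{tight} if each of its independent subtransversals of size $|V|-1$ lies in one of its dependent transversals. It is \emph{t-regular} if there is a real matrix with $|V|$ rows, and columns indexed by its elements, that has the same independent subtransversals and in which every transversal has determinant $0$ or $\pm1$.

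\begin{theorem}\label{main}
For a simple graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is a circle graph.
\item None of $W_5$, $BW_3$, $W_7$ is a vertex-minor of $G$.
\item All of the following hold.
\begin{enumerate}
\item The transverse matroids of $G$ are cographic.
\item Each isotropic minor of $G$ with fewer than $24$ elements has a loop or two intersecting $3$-circuits.
\item If an isotropic minor with $24$ elements has neither, then each of its transverse matroids that has two disjoint circuits has a third circuit.
\end{enumerate}
\item Each vertex-minor $H$ of $G$ with at most $8$ vertices satisfies one of the following.
\begin{enumerate}
\item $H$ is locally equivalent to a graph with a vertex of degree at most $1$.
\item $H$ is locally equivalent to a graph with adjacent vertices of degree $2$.
\item All graphs locally equivalent to $H$ have a vertex of degree $5$.
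\end{enumerate}
\item For each transversal $T$, if $M[IAS(G)]-T$ is tight then it is t-regular.
\end{enumerate}
\end{theorem}

Condition 2 is Bouchet's. Conditions 3, 4 and 5 are Theorems 10, 12 and 13 of \cite{BT2}, and condition 5 reformulates a criterion of Bouchet recorded in \cite{Ge}. We do not treat the separate results of \cite{BT2} on bipartite graphs and crossing numbers.

Two comments on condition 5 are in order. First, the real matrix is compared with the matroid only on subtransversals, as in the proof in \cite{BT2}. This is unavoidable: deleting the $\psi$ elements for the circle graph $K_4$ leaves $AG(3,2)$, which has no real representation. Second, \cite[Section 3]{BT2} asks that the matrix be $(I\ \ B)$ with $B$ skew-symmetric. We produce a matrix of this form and do not assume it in the converse, so both versions are covered.

The main work is $2\Rightarrow1$. Like Bouchet \cite{Bco} and Lee \cite{Lee}, we remove a vertex from a minimal non-circle graph and record its neighborhood as a signature on a 4-regular graph. The new step is Proposition~\ref{critical}. By comparing two detachments at one vertex, it shows that this 4-regular graph is the square of a cycle. A minimal non-circle graph is therefore locally equivalent to a cycle plus one vertex, and there the three obstructions can be read off.

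Sections 2 and 3 contain the connectivity lemmas, Section 4 proves $2\Rightarrow1$, and Sections 5 and 6 give the other implications. We use without proof only Kotzig's theorem, the description of isotropic minors quoted above, and textbook facts. Throughout, $+$ on sets means symmetric difference, and braces are omitted from singletons.

\section{Isotropic matroids}

\subsection{Transverse cycles}

This subsection recalls the rudiments of Bouchet's isotropic systems \cite{Bi1,Bi2}. Regard $K_v=\{0,\phi(v),\chi(v),\psi(v)\}$ as a plane over $GF(2)$, and identify a vector of $\bigoplus_v K_v$ with the subtransversal formed by its nonzero coordinates. Its \emph{support} is the set of vertices where it is nonzero, and its \emph{weight} is the size of the support. The vectors whose columns sum to zero form a space $L=L(G)$, with basis
\[
b_v=\chi(v)+\sum_{w\in N(v)}\phi(w)\qquad(v\in V).
\]
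The cycles of the transverse matroid on $T$ are the vectors of $L$ contained in $T$. Note that $b_v$ is the only vector of $L$ whose sole non-$\phi$ element is at $v$.

Two vectors \emph{clash} at $v$ if their $v$ coordinates are nonzero and different. The parity of the number of clashes is bilinear and vanishes on the basis. Hence \emph{two vectors of $L$ clash at an even number of vertices}.

Exchange the names $\phi(v),\psi(v)$, and also the names $\chi(w),\psi(w)$ for each $w\in N(v)$. The basis of $L(G^v)$ then consists of $b_w+b_v$ for $w\in N(v)$ and $b_w$ for all other $w$. So each graph $H$ locally equivalent to $G$ describes the same space $L$ and the same matroid, with its own names $\phi_H,\chi_H,\psi_H$.

\begin{lemma}\label{basis}
Let $S$ be an independent subtransversal.
\begin{enumerate}
\item[(i)] If $S$ misses the triple of $v$, then $S+\alpha$ is dependent for at most one $\alpha$ in that triple.
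\item[(ii)] $S\subseteq\phi_H(V)$ for some $H$ locally equivalent to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two choices of $\alpha$ would give vectors of $L$ that clash only at $v$. This proves (i), and allows us to assume in (ii) that $S$ is a transversal. Choose $H$ to maximize $|S\cap\phi_H(V)|$. Then $S$ contains no $\psi_H(v)$, or $H^v$ would be a better choice. If $S$ contains $\chi_H(v)$, then independence gives a neighbor $w$ of $v$ with $\chi_H(w)\in S$. Now $H^w$ is also optimal, yet $\psi_{H^w}(v)\in S$, a contradiction.
\end{proof}

\subsection{Prime graphs}

For $X\subseteq V$, let $\rho(X)$ be the rank of the $X\times(V-X)$ submatrix of $A$, and let $L_X$ consist of the vectors of $L$ supported within $X$. Then
\[
\dim L_X=|X|-\rho(X).
\]
A \emph{split} is a partition $(X,Y)$ of $V$ with $|X|,|Y|\ge2$ and $\rho(X)\le1$. A graph is \emph{prime} if it has at least five vertices and no split.

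The next lemma is from \cite{Bec}. We include a proof, in the spirit of \cite{Al,KO}.

\begin{lemma}\label{chain}
If $G$ is prime and $|V|\ge6$, then $H-v$ is prime for some vertex $v$ and some $H$ locally equivalent to $G$.
\end{lemma}

\begin{proof}
Suppose not. We have $\dim L_X\le|X|-2$ for $2\le|X|\le|V|-2$, so nonzero vectors of $L$ have weight at least 3.

Fix $v$ and a nonzero $\alpha\in K_v$. Choose $H$ with $\phi_H(v)=\alpha$, and a split $(X,Y)$ of $H-v$. The space $U=\{x\in L_{X+v}:x_v\in\{0,\alpha\}\}$ is isomorphic to $L(H-v)_X$, so $\dim U\ge|X|-1$. Hence $\rho(X)=2$, and some vector of $L_{X+v}$ has $v$ coordinate $\alpha$. The same holds for $Y$.

Let $X',Y',U'$ arise in this way from $\alpha'\ne\alpha$. Then $U\cap U'=L_{X\cap X'}$ and $U+U'\subseteq L_{(X\cup X')+v}$. Counting dimensions gives $\rho(X\cap X')+\rho(Y\cap Y')\le3$, so one of $X\cap X'$, $Y\cap Y'$ has at most one element. The same is true of $X\cap Y'$, $Y\cap X'$. Therefore one of $X,Y,X',Y'$ has two elements, and it yields a vector of weight 3. Applying this to every pair $\alpha,\alpha'$, we find that
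\[
\text{at each vertex, two vectors of $L$ of weight 3 clash.}\tag{$*$}
\]

Let $x,y$ be such vectors at $v$. They clash at a second vertex $p$, so their supports are $\{v,p,q\}$ and $\{v,p,r\}$, with $q\ne r$. Take the split $(X,Y)$ for $\alpha=x_v+y_v$, with $p\in X$. A vector of $L_{Y+v}$ with $v$ coordinate $\alpha$ must clash with $x$ at $q$ and with $y$ at $r$, so $q,r\in Y$. Thus $x$ and $y$ lie in $L_{Y+v+p}$, and they are independent modulo $L_{Y+v}$. It follows that $\rho(X-p)\le\rho(X)-1=1$, so $X=\{p,s\}$ for some $s$.

Let $z\in L$ have support $\{v,p,s\}$ and $z_v=\alpha$. It clashes with both $x$ and $y$ at $p$, so $x+y+z$ has support $\{q,r,s\}$. By $(*)$, some $w\in L$ of weight 3 clashes at $q$ with $x$, and hence with $x+y+z$. Its support must meet both $\{v,p\}$ and $\{r,s\}$. So one of $\{v,p,q,r\}$, $\{v,p,q,s\}$ supports three independent vectors, namely $w,x,y$ or $w,x,z$. This is a contradiction.
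\end{proof}

\section{4-regular graphs}

In this section $F$ is a connected 4-regular graph with $n$ vertices. We write $\delta(X)$ for the set of edges leaving $X$, and $d(X)$ for its size, which is even. A \emph{transition} $\tau$ at $u$ divides the four half-edges at $u$ into two pairs. The \emph{detachment} $F^\tau$ is obtained by removing $u$ and merging each pair into one edge.

\subsection{Signatures}

Let $C$ be an Euler circuit of $F$. Identify $\phi(w)$ with the transition that $C$ follows at $w$, $\chi(w)$ with the other transition consistent with the direction of $C$, and $\psi(w)$ with the third. For $Z$ in the cycle space of $F$, define a vector $\widehat Z$ as follows. If $Z$ has exactly two half-edges at $w$, then $\widehat Z_w$ is the transition that pairs them; otherwise $\widehat Z_w=0$. The map $Z\mapsto\widehat Z$ is linear.

Let $Z_w$ be the edge set of a $w$-to-$w$ segment of $C$. Then $\widehat{Z_w}=b_w$, while $E(F)$ maps to $0$. The cycle space has dimension $n+1$, so $E(F)$ and the $Z_w$ form a basis of it, and its image is $L(\I(C))$.

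Now suppose $G-v=\I(C)$. A \emph{signature} for $v$ is a set $\Sigma\subseteq E(F)$ of even size such that $|\Sigma\cap Z_w|$ is odd exactly when $w\in N(v)$. To obtain one, take the two edges beside one occurrence of $w$, and sum over $w\in N(v)$. By the preceding paragraph, the signatures for $v$ are exactly the sets $\Sigma+\delta(U)$. We call these sets \emph{equivalent}, and say $\Sigma$ is \emph{small} if one of them has at most two edges. Three observations will be used.

\begin{itemize}
\item[(S1)] Inserting $v$ into gaps $e,f$ of $C$ gives a word for $G$ if and only if $e+f$ is a signature. Here $e=f$ is allowed.
\item[(S2)] For $w\ne v$, $\Sigma$ remains a signature when $G,C$ are replaced by $G^w,C*w$. Indeed, up to complements, $Z_x$ becomes $Z_x+Z_w$ if $x$ is interlaced with $w$, and is unchanged otherwise.
\item[(S3)] Suppose $F$ is loopless and $C$ follows $\tau$ at $u$. Define $\Sigma^\tau\subseteq E(F^\tau)$ by including a merged edge when exactly one of its two parts lies in $\Sigma$. Then $\Sigma^\tau$ is a signature for $v$ in $G-u$, with respect to $C-u$.
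\end{itemize}

\subsection{Detachments and connectivity}

Call $F$ \emph{robust} if $n\ge5$ and $d(X)\ge6$ whenever $2\le|X|\le n-2$. A robust graph is simple, and it contains no $K_4$ if $n\ge6$. If $x\in X$ has $k$ neighbors in $X$, then $d(X-x)=d(X)+2k-4$. So in a robust graph,
\begin{equation}\label{two}
\text{if $d(X)=6$ and $|X|\ge3$, each vertex of $X$ has at least two neighbors in $X$.}
\end{equation}

For the next three lemmas, let $F$ be robust with $n\ge6$. A transition $\tau$ at $u$ is \emph{free} if $F^\tau$ is robust, and \emph{triangular} if one of its pairs lies in a triangle. A \emph{barrier} for $\tau$ is a partition $(X,Y)$ of $V(F)-u$ with $d(X)=d(Y)=6$, such that one pair of $\tau$ leads into $X$ and the other into $Y$. There are then four edges between $X$ and $Y$. If $X$ or $Y$ has two elements, then $\tau$ is triangular.

A transition that is not free has a barrier. To see this, take a cut $(X,Y)$ of $F^\tau$ with at most four edges and $|X|,|Y|\ge2$. In $F$ both $d(X)$ and $d(Y)$ are at least 6. This forces $u$ to have two edges to each side, and the cut to consist of four unmerged edges.

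The following uncrossing is analogous to Bixby's lemma \cite{Bix}.

\begin{lemma}\label{cross}
If $(X,Y)$ and $(X',Y')$ are barriers for different transitions at $u$, then one of $X,Y,X',Y'$ has two elements.
\end{lemma}

\begin{proof}
Each of the four intersections contains exactly one neighbor of $u$. Hence $d(X\cap X')+d(Y\cap Y')\le4+4+2$, so one of these two sets is a singleton. Likewise one of $X\cap Y'$, $Y\cap X'$ is a singleton. The union of the two singletons is one of $X,Y,X',Y'$.
\end{proof}

\begin{lemma}\label{book}
\begin{enumerate}
\item[(i)] If $u$ has no free transition, some edge at $u$ lies in three triangles.
\item[(ii)] If $uab$, $uac$, $uad$ are distinct triangles, each of $b,c,d$ has two free transitions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{cross}, two transitions at $u$ are triangular, say through triangles $uab$ and $uac$. Let $d$ be the fourth neighbor of $u$. The third transition has a barrier with $a,d\in X$ and $b,c\in Y$. Since $a$ has three neighbors outside $X$, (\ref{two}) gives $X=\{a,d\}$. So $uad$ is a triangle.

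(ii) Suppose one of the two transitions at $b$ that separate $u$ from $a$ has a barrier, with $u\in X$ and $a\in Y$. If $|X|=2$, then $b$ is adjacent to $c$ or $d$, which gives a $K_4$. So $|X|\ge3$, and $c,d\in X$ by (\ref{two}). By symmetry $c,d\in Y$, a contradiction.
\end{proof}

Let $Q_n$ be the graph on $\mathbb{Z}_n$ in which $i$ is adjacent to $i\pm1$ and $i\pm2$. The only simple 4-regular graphs on five and six vertices are $Q_5=K_5$ and $Q_6$. The next lemma is a 4-regular form of Allys's wheels theorem \cite{Al}; see also \cite{KO}.

\begin{lemma}\label{wheels}
If no vertex has two free transitions, then $F\cong Q_n$.
\end{lemma}

\begin{proof}
Assume $n\ge7$. Every vertex lies in a triangle by Lemma~\ref{cross}, and no edge lies in three by Lemma~\ref{book}. Call an edge \emph{double} if it lies in two. We claim that
\[
\text{in every triangle $uab$, at least one of $ua$, $ub$ is double.}\tag{$\dagger$}
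\]
Some transition at $u$ has a barrier with $a\in X$ and $b\in Y$. If $(\dagger)$ fails, this transition is not triangular, so $|X|,|Y|\ge3$. By (\ref{two}), the other two neighbors $a_1,a_2$ of $a$ lie in $X$, and so $(X-a,\,Y+u)$ is a barrier at $a$. A different transition at $a$ has a barrier $(X',Y')$, say with $u,a_1\in X'$ and $b,a_2\in Y'$. By Lemma~\ref{cross}, one of $X-a$, $X'$, $Y'$ has two elements. In the first two cases $u$ is adjacent to $a_1$ or $a_2$, so $ua$ is double. In the third, $b$ has three neighbors $u,a,a_2$ outside $Y$, contrary to (\ref{two}). This proves $(\dagger)$.

Consider the graph induced on $N(u)$. It has maximum degree at most 2 and no triangle. It is not a 4-cycle, since then $d(N(u)+u)=4$. By $(\dagger)$ it is a path on four vertices, or a path $bac$ and an isolated vertex. In particular, no vertex meets three double edges. In the second case $ub$ and $uc$ are not double, so $(\dagger)$ makes all of $au,ab,ac$ double, which is impossible.

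Thus each vertex meets exactly two double edges, and their other ends are adjacent. Let $v_1\cdots v_m$ be a cycle of double edges. If $m=3$, the second triangle on $v_1v_2$ violates $(\dagger)$. If $m=4$, there is a $K_4$. So $m\ge5$, and the neighbors of $v_i$ are $v_{i\pm1}$ and $v_{i\pm2}$. As $F$ is connected, $F\cong Q_m$.
\end{proof}

\subsection{Uniqueness of the word}

Our last preliminary is a version of the unique representation theorem of \cite{Bec,GSH}.

\begin{lemma}\label{unique}
Let $C$ be an Euler circuit of a robust graph $F$. Then $C$ is the only word with interlacement graph $\I(C)$. Consequently, if $G-v=\I(C)$, then $G$ is a circle graph if and only if the signatures for $v$ are small.
\end{lemma}

\begin{proof}
Suppose $\I(D)=\I(C)$. Applying the same reversal $*w$ to both words affects neither the hypothesis nor the conclusion. So by Kotzig's theorem we may take $C$ to be any Euler circuit of $F$.

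If $n=5$, take $C=1021324304$, so that $\I(C)$ is a 5-cycle. The two non-neighbors of a letter are interlaced, so they lie on the same side of it in $D$. Hence each letter occupies positions $p,p+3$ for some $p\in\mathbb{Z}_{10}$. Up to rotation there is only one such pairing of $\mathbb{Z}_{10}$, and it admits all ten symmetries of the 5-cycle. Thus $D=C$.

If $n\ge6$, Lemma~\ref{book} provides a free transition $\tau$ at some vertex $u$. Take $C$ to follow $\tau$. By induction $D-u=C-u$. Say $C$ and $D$ arise from this word by inserting $u$ into gaps $e,f$ and $e',f'$ respectively. By (S1), $e+f+e'+f'$ is a cut of $F^\tau$, so it is empty or consists of the four edges at one vertex. Since $F$ is simple, $e$ and $f$ have no common end. So the cut is empty and $D=C$.

The last assertion now follows from (S1).
\end{proof}

\section{Minimal non-circle graphs}

\subsection{Reduction to the square of a cycle}

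\begin{proposition}\label{critical}
Let $F$ be robust, and let $\Sigma\subseteq E(F)$ have even size. Suppose $\Sigma$ is not small, but $\Sigma^\tau$ is small for every free transition $\tau$. Then $F\cong Q_n$.
\end{proposition}

\begin{proof}
Assume $n\ge7$. Call $X\subseteq V(F)$ \emph{balanced} if some set equivalent to $\Sigma$ has no edge inside $X$.

\smallskip\noindent
\emph{Step 1. If $X$ is balanced and $d(X)=6$, then $|X|\le3$.}

Suppose $|X|\ge4$ and $\Sigma$ has no edge inside $X$. Some $w\in X$ has a free transition $\tau$. Indeed, if $u\in X$ has none, then three of its neighbors have one by Lemma~\ref{book}, and one of these lies in $X$ by (\ref{two}).

Put $X'=X-w$ and work in $F^\tau$. There $d(X')\le6$, so $d(X')=6$ by robustness. Hence $\tau$ does not pair two edges of $\delta(X)$. Also $\Sigma^\tau$ has no edge inside $X'$. Choose $U$ with $|\Sigma^\tau+\delta(U)|\le2$.

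We may assume $U\cap X'=\varnothing$. This is clear, by complementing $U$, unless $X'\cap U$ and $X'-U$ are both nonempty. In that case the $k$ edges between these two sets all lie in $\Sigma^\tau+\delta(U)$, so
\[
d(X'\cap U)+d(X'-U)=6+2k\le10.
\]
One of the two sets is therefore a singleton; by complementing $U$, let it be $X'\cap U=\{s\}$. By (\ref{two}) we have $k=2$, so $\Sigma^\tau+\delta(U)$ consists of two edges at $s$. Then $U-s$ serves as well as $U$.

Back in $F$, the set $\Sigma+\delta(U)$ has no edge inside $X$, so no two of its edges are paired by $\tau$. It therefore has at most two edges, a contradiction.

\smallskip\noindent
\emph{Step 2. If $u$ has two free transitions, then it has a barrier $(X,Y)$ with $X$ and $Y$ balanced and neither $X+u$ nor $Y+u$ a balanced set. More precisely, any triangle formed by $u$ and two vertices on one side has an odd number of edges in $\Sigma$.}

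Let $\tau$ be free at $u$. Some set equivalent to $\Sigma$ induces at most two edges in $F^\tau$, and so has at most two edges away from $u$. Adding $\delta(u)$ if necessary, it also has at most two edges at $u$. Since $\Sigma$ is not small and has even size, both numbers are exactly two. The two edges at $u$ must then cancel in $F^\tau$, so they are a pair of $\tau$. Adding $\delta(u)$ replaces them by the other pair.

Applying this to both free transitions, we may name the edges at $u$ as $h_1,\dots,h_4$ so that $\Sigma$ is equivalent to both
\[
\Sigma_1=\{h_1,h_3,e,f\}\quad\text{and}\quad\Sigma_2=\{h_2,h_3,e',f'\},
\]
where $e,f,e',f'$ avoid $u$. Write $\Sigma_1+\Sigma_2=\delta(X)$ with $u\notin X$, and let $Y=V(F)-X-u$. Then $h_1,h_2$ lead into $X$ and $h_3,h_4$ lead into $Y$. Robustness gives $d(X)\ge6$, so $e,f,e',f'$ are distinct and are exactly the edges between $X$ and $Y$. Thus $(X,Y)$ is a barrier.

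The set $\Sigma_1$ has no edge inside $X$ or $Y$, and contains exactly one of the two edges from $u$ to each side. By (\ref{two}) each side is connected, so $u$ lies on a cycle in $X+u$, and on one in $Y+u$, with exactly one edge in $\Sigma_1$. All the assertions follow, since a cycle meets each cut in an even number of edges.

\smallskip\noindent
\emph{Step 3.} Suppose $F\not\cong Q_n$. By Lemma~\ref{wheels} some vertex $u$ has two free transitions. By Steps 1 and 2, $n=7$ and the sides of its barrier are triangles $x_1x_2x_3$ and $y_1y_2y_3$, where $N(u)=\{x_1,x_2,y_1,y_2\}$. If $x_3y_3$ is an edge, we may take the other edges between the sides to be $x_3y_1$, $x_1y_3$, $x_2y_2$. Then the cyclic order $u,x_2,x_1,x_3,y_3,y_1,y_2$ shows that $F\cong Q_7$.

So $x_3$ is adjacent to $y_1,y_2$, and $y_3$ is adjacent to $x_1,x_2$. The edge $x_1x_2$ lies in three triangles, so $x_3$ has two free transitions by Lemma~\ref{book}. Steps 1 and 2 now divide $V(F)-x_3$ into two balanced triangles, one of which contains $u$. But the only triangles through $u$ are $ux_1x_2$ and $uy_1y_2$, and by Step 2 each has an odd number of edges in $\Sigma$. This is a contradiction.
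\end{proof}

\subsection{A cycle and one more vertex}

\begin{proof}[Proof of $2\Rightarrow1$ in Theorem~\ref{main}]
Let $G$ be a non-circle graph whose smaller vertex-minors are all circle graphs. We show that $W_5$, $BW_3$ or $W_7$ is a vertex-minor of $G$.

First, $G$ has no split $(X,Y)$, by the usual composition of words \cite{Bec}. If no edge joins $X$ to $Y$, concatenate words for $G[X]$ and $G[Y]$. Otherwise take an edge $xy$ with $x\in X$, $y\in Y$, and words $yRyR'$ and $xSxS'$ for $G[X+y]$ and $G[Y+x]$. Then $RSR'S'$ is a word for $G$.

Next, $|V|\ge6$. Graphs on at most three vertices are circle graphs, and graphs on four vertices have splits. A prime graph on five vertices has minimum degree at least 2 and no twins, so its complement is a 5-cycle, a path on five vertices, or a path on four vertices with an isolated vertex. In each case it is locally equivalent to the 5-cycle, which is a circle graph.

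By Lemma~\ref{chain} we may assume $G-v$ is prime. Write $G-v=\I(C)$ for an Euler circuit $C$ of a 4-regular graph $F$, and let $\Sigma$ be a signature for $v$. By (S1), $\Sigma$ is not small. Moreover $F$ is robust. For if $d(X)\le4$, then $C=RSR'S'$, where $R,R'$ use only letters of $X$ and $S,S'$ only other letters (empty segments are allowed). This gives $\rho(X)\le1$ in $\I(C)$.

By Kotzig's theorem and (S2), we may replace $C$ by any Euler circuit of $F$, while keeping $\Sigma$ and replacing $G$ by a locally equivalent graph. Given a free transition $\tau$ at $u$, choose $C$ to follow $\tau$. As $G-u$ is a circle graph, (S3) and Lemma~\ref{unique} show that $\Sigma^\tau$ is small. Hence $F\cong Q_n$ by Proposition~\ref{critical}, and we may take
\[
C=1,0,2,1,3,2,\dots,0,n-1 .
\]
Now $G-v$ is an $n$-cycle, which we call the \emph{rim}, and $Z_i$ is the triangle on $i-1,i,i+1$. The edge $\{i-1,i+1\}$ of $F$ lies only in $Z_i$, and the edge $\{i,i+1\}$ lies only in $Z_i$ and $Z_{i+1}$. Call a set of one or two consecutive rim vertices a \emph{block}. Since $\Sigma$ is not small, $N=N(v)$ is not a union of two disjoint blocks. Also $|N|\ge2$, as $G$ is prime, so in fact $|N|\ge3$.

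A rim vertex of degree 2 can be \emph{smoothed} by locally complementing at it and deleting it, which shortens the rim by one.

If $|N|=3$, no two members of $N$ are consecutive, and smoothing yields $BW_3$.

If $|N|=4$, then $N$ divides the rim into four paths, and no two opposite paths are both single edges. So some $z\in N$ has both its rim neighbors outside $N$. Smooth all other rim vertices outside $N$, then locally complement at $z$ and delete it. The result is $W_5$.

If $|N|\ge5$, smoothing yields $W_{|N|}$. For $m\ge8$, locally complementing $W_m$ at a rim vertex, deleting it, and smoothing its two former rim neighbors yields $W_{m-3}$. So we reach $W_5$, $W_6$ or $W_7$. Finally, locally complementing $W_6$ at its hub and deleting the hub gives the triangular prism, which is the local complement of $W_5$ at a rim vertex.
\end{proof}

\section{Properties of circle graphs}

Here we prove that condition 1 implies conditions 3, 4 and 5. Since vertex-minors of circle graphs are circle graphs, it suffices to study a graph $H=\I(C)$, where $C$ is an Euler circuit of $F$.

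\subsection{Touch-graphs and small circuits}

A transversal $T$ chooses a transition at every vertex, and so divides $E(F)$ into closed trails. Its \emph{touch-graph} has these trails as vertices, and has an edge for each vertex $w$ of $F$, joining the trails through $w$. We have $\widehat Z\subseteq T$ exactly when $Z$ is a union of these trails, and the support of $\widehat Z$ is then the corresponding cut of the touch-graph. So the transverse matroid on $T$ is the cocycle matroid of the touch-graph. This known fact \cite{J,Bi1,Tra} gives 3(a).

\begin{lemma}\label{short}
An isotropic matroid has a loop or two intersecting $3$-circuits if and only if $L$ has a nonzero vector of weight at most $3$.
\end{lemma}

\begin{proof}
The triples are disjoint, and any other circuit of size at most 3 sums in $\bigoplus K_v$ to such a vector. Conversely, suppose there is such a vector and no loop. Then the triples are circuits, and some subtransversal is a circuit of size 2 or 3. If its size is 3, it meets a triple. If its size is 2, substituting one of its elements for the other in a triple gives a second 3-circuit meeting that triple.
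\end{proof}

\begin{lemma}\label{eight}
If $F$ has at most $8$ vertices and $F\not\cong K_{4,4}$, then $L(H)$ has a nonzero vector of weight at most $3$, and $H$ satisfies 4(a) or 4(b).
\end{lemma}

\begin{proof}
Suppose $L$ has a nonzero vector of weight at most 2, and take a minimal one. Applying Lemma~\ref{basis}(ii) to all but one of its elements makes it some $b_v$ in a locally equivalent graph. This gives 4(a).

Otherwise $F$ is simple, since a loop or a pair of parallel edges would map to such a vector. By Mantel's theorem, $K_{4,4}$ is the only triangle-free simple 4-regular graph on at most 8 vertices, so $F$ has a triangle. The six edges leaving it cannot have six different outer ends. Hence there are two triangles $vwa$ and $vwb$. Their images $x,y\in L$ have weight 3 and clash at $v$ and $w$.

The subtransversal $S=\{y_v,x_w,x_a,y_b\}$ is independent. Indeed, a vector of $L$ inside $S$ can clash with $x$ only at $v$, and with $y$ only at $w$. So it vanishes at $v$ and $w$, has weight at most 2, and is zero. In a locally equivalent graph for which $S$ consists of $\phi$ elements, $x=b_v$ and $y=b_w$. There $N(v)=\{w,a\}$ and $N(w)=\{v,b\}$, which gives 4(b).
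\end{proof}

\subsection{$K_{4,4}$}

\begin{lemma}\label{k44}
If $F=K_{4,4}$, then $H$ has a vertex of degree $5$, and no transverse matroid of $H$ has two disjoint circuits and no others.
\end{lemma}

\begin{proof}
Index the positions of $C$ by $\mathbb{Z}_{16}$. The two occurrences of a letter are at distance 4, 6 or 8. A closed trail of length 6 in $K_{4,4}$ is a 6-cycle, so distance 6 gives a vertex of degree 5. Suppose distance 6 does not occur.

Put $s_p=+$, $-$ or $0$ according as the letter at position $p$ recurs at $p+4$, $p-4$ or $p+8$. Each residue class modulo 4 is paired within itself, so $s_{p+4}=-s_p$. No edge is repeated, so $s_{p+1}\ne s_p$. If $s_p=0$, the letter at $p$ has degree $7-2k_p$, where $k_p$ is the number of $+$ signs among $s_{p+1},s_{p+2},s_{p+3}$.

Some $s_p$ is $0$, since otherwise the signs alternate and $s_{p+4}=s_p$. Say $s_0=0$. Shifting by 4 if necessary, we may assume $s_1=+$. If $k_0\ne1$, then $(s_1,s_2,s_3)$ is $(+,-,+)$ or $(+,0,+)$. In the first case $s_4=0$ and $k_4=1$, and in the second $s_2=0$ and $k_2=1$. So some letter has degree 5.

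Now suppose a transverse matroid has two disjoint circuits and no others. Its touch-graph is connected and has a 2-dimensional cut space, so it has three vertices. It has only two minimal cuts, so two of its vertices are nonadjacent. These are vertex-disjoint closed trails of $K_{4,4}$, hence 4-cycles. The other eight edges form two disjoint 4-cycles, and cannot be the third trail.
\end{proof}

Lemmas~\ref{short}--\ref{k44} give 3(b), 3(c) and 4. For 4(c), recall that graphs locally equivalent to $H$ also arise from Euler circuits of $F$.

\subsection{Unimodularity}

\begin{lemma}\label{tight}
For any simple graph $G$, the matroid $M[IAS(G)]-T$ is tight if and only if $T=\psi_H(V)$ for some $H$ locally equivalent to $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}(i) some independent transversal avoids $T$, and by (ii) it is $\phi_H(V)$ for some $H$. If $\psi_H(v)\notin T$, both completions of $\phi_H(V-v)$ that avoid $T$ are independent, so tightness fails.

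Conversely, let $T=\psi_H(V)$. The two completions of a subtransversal of size $|V|-1$ correspond to principal submatrices of the adjacency matrix of $H$ whose orders differ by one. The one of odd order is alternating, hence singular.
\end{proof}

To prove condition 5, it remains to treat $T=\psi_H(V)$ with $H=\I(C)$. We use Bouchet's signing \cite{Bpu}. Write $C$ as a linear word. Let $B_{uv}$ be $1$ if only the first occurrence of $v$ lies strictly between the two occurrences of $u$, $-1$ if only the second does, and $0$ otherwise. Then $B$ is skew-symmetric and reduces modulo 2 to the adjacency matrix of $H$.

Let $x$ be a vector over any field. Write $x_v$ at the first occurrence of $v$ and $-x_v$ at the second, and label each gap with the sum of the entries to its left. This identifies the vectors $x$ with the circulations on $F$, directed along $C$, that vanish on the edge closing up the word. The entry $(Bx)_u$ is the label before the second $u$ minus the label after the first $u$. So $Bx=0$ exactly when the circulation is constant on each closed trail of the transversal $\chi(V)$.

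The nullity of $B$ is therefore one less than the number of these trails, whatever the field. Thus $\det B$ is either zero or divisible by no prime. Principal submatrices of $B$ arise in the same way from subwords, so all principal minors are $0$ or $\pm1$. Consequently each transversal of $(I\ \ B)$ has determinant $0$ or $\pm1$, and is independent over $\mathbb{R}$ exactly when it is independent modulo 2.

Finally, in both matrices every independent subtransversal extends to an independent transversal. Over $GF(2)$ this is Lemma~\ref{basis}(i). Over $\mathbb{R}$ the same proof works, because any two dependencies $(y,x)$ and $(y',x')$ of $(I\ \ B)$ satisfy $y\cdot x'+x\cdot y'=0$. So the two matrices have the same independent subtransversals, and condition 5 holds.

\section{The three obstructions}

We finish the proof of Theorem~\ref{main} by showing that conditions 3, 4 and 5 all fail if some $H$ locally equivalent to $G$ has $W_5$, $BW_3$ or $W_7$ as an induced subgraph. Note that a transverse matroid of an induced subgraph of $H$ is a minor of a transverse matroid of $H$: add the $\phi$ elements of the other vertices and contract them.

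\subsection{$W_5$ and $W_7$}

All degrees in these graphs are odd, so each $b_v$ has even weight. As clashes are even in number, every vector of $L$ has even weight. A vector of weight 2 would be some $b_v$ or $b_v+b_w$, and would give a pendant vertex or twins. So nonzero vectors have weight at least 4. Hence neither wheel satisfies 4(a) or 4(b), and by Lemma~\ref{short} the wheel $W_5$ violates 3(b).

Number the rim vertices in order. Locally complementing $W_5$ at 1, or $W_7$ at 1 and then 4, gives a cubic graph, so 4(c) fails too. In the second cubic graph, the closed neighborhoods of 1 and 5 are disjoint. The transversal consisting of $\chi(1)$, $\chi(5)$ and six $\phi$ elements then has just the two disjoint circuits $b_1$ and $b_5$. So $W_7$ violates 3(c).

Suppose condition 5 holds; compare \cite[Section 3]{BT3} for what follows. By Lemma~\ref{tight} it applies to $T=\psi_H(V)$, and row operations bring the real matrix to the form $(I\ \ B)$. Each $b_v$ is a circuit, so $B$ has the same zero pattern as the adjacency matrix of $H$. The two matrices also have the same singular principal submatrices.

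Let $h$ be the hub of the induced wheel. Scale the rim rows and columns so that $B_{hi}=1$ and $B_{ih}=-1$ for each rim vertex $i$. Singularity on $\{h,i,i+1\}$ gives $B_{i+1,i}=-B_{i,i+1}$. Singularity on $\{h,i-1,i,i+1\}$ then gives $(B_{i-1,i}+B_{i,i+1})^2=0$. So the nonzero numbers $B_{i,i+1}$ alternate in sign around an odd cycle, which is impossible.

\subsection{$BW_3$}

This graph is bipartite, with classes $V_1,V_2$ of sizes 3 and 4. The transverse matroid on $T_1=\phi(V_1)\cup\chi(V_2)$ is the Fano matroid. It is not representable over $\mathbb{R}$, and so it is not cographic. Hence 3(a) fails, and so does condition 5 for $T=\psi_H(V)$.

Each vector of $L$ is the sum of a vector inside $T_1$ and a vector inside the disjoint transversal $\chi(V_1)\cup\phi(V_2)$, and its support is the union of theirs. The nonzero vectors of the second kind have weight 4. So the nonzero vectors of weight at most 3 are the lines of the Fano matroid on $T_1$. None has weight at most 2, which rules out 4(a). No two clash, which rules out 4(b), since $b_v$ and $b_w$ clash when $v$ and $w$ are adjacent. Finally $BW_3$ has no vertex of degree 5, so 4(c) fails.

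\medskip
Thus each of conditions 3, 4 and 5 implies condition 2. Together with Sections 4 and 5, this proves Theorem~\ref{main}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Al} L. Allys, Minimally 3-connected isotropic systems, \emph{Combinatorica} 14 (1994), 247--262.
\bibitem{Bix} R. E. Bixby, A simple theorem on 3-connectivity, \emph{Linear Algebra Appl.} 45 (1982), 123--126.
\bibitem{Bi1} A. Bouchet, Isotropic systems, \emph{European J. Combin.} 8 (1987), 231--244.
\bibitem{Bec} A. Bouchet, Reducing prime graphs and recognizing circle graphs, \emph{Combinatorica} 7 (1987), 243--254.
\bibitem{Bpu} A. Bouchet, Unimodularity and circle graphs, \emph{Discrete Math.} 66 (1987), 203--208.
\bibitem{Bi2} A. Bouchet, Graphic presentations of isotropic systems, \emph{J. Combin. Theory Ser. B} 45 (1988), 58--76.
\bibitem{Bco} A. Bouchet, Circle graph obstructions, \emph{J. Combin. Theory Ser. B} 60 (1994), 107--144.
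\bibitem{BT2} R. Brijder and L. Traldi, Isotropic matroids II: Circle graphs, \emph{Electron. J. Combin.} 23(4) (2016), P4.2.
\bibitem{BT3} R. Brijder and L. Traldi, A characterization of circle graphs in terms of multimatroid representations, arXiv:1703.05960.
\bibitem{GSH} C. P. Gabor, K. J. Supowit and W.-L. Hsu, Recognizing circle graphs in polynomial time, \emph{J. ACM} 36 (1989), 435--473.
\bibitem{Ge} J. F. Geelen, \emph{Matchings, matroids and unimodular matrices}, PhD thesis, University of Waterloo, 1995.
\bibitem{J} F. Jaeger, Graphes de cordes et espaces graphiques, \emph{European J. Combin.} 4 (1983), 319--327.
\bibitem{KO} D. Kim and S. Oum, Prime vertex-minors of a prime graph, arXiv:2202.07877.
\bibitem{K} A. Kotzig, Eulerian lines in finite 4-valent graphs and their transformations, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 219--230.
\bibitem{Lee} E. Lee, \emph{Circle graph obstructions}, Master's thesis, University of Waterloo, 2017.
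\bibitem{T} L. Traldi, Binary matroids and local complementation, \emph{European J. Combin.} 45 (2015), 21--40.
\bibitem{Tra} L. Traldi, The transition matroid of a 4-regular graph: an introduction, \emph{European J. Combin.} 50 (2015), 180--207.
\end{thebibliography}

\end{document}
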